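\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage}

\newcommand{\fCE}{\stackrel{\textrm{CE}^{\textrm{f}}}{\simeq}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Min}{Min}

\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{facts}[prop]{Facts}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{Thm}{Theorem}

\begin{document}

\title[One-Dimensional CAT(0) Boundaries]{One-Dimensional Boundaries of Relatively Thick CAT(0) Groups are CE Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Bestvina asked whether any two boundaries of a CAT(0) group are \textit{cell-like equivalent}. We prove that they are when the boundaries are one-dimensional and the group is one-ended, contains a Morse element, and is thick or hyperbolic relative to thick subgroups. Unless the group is hyperbolic, each boundary is then cell-like equivalent to the Hawaiian earring. This settles the question for all knot groups, all CAT(0) free-by-cyclic groups, and all one-ended two-dimensional CAT(0) Artin groups. In every dimension, we show that the boundaries of one-ended relatively thick groups are cell-like equivalent to locally connected continua. The one-dimensional result rests on a theorem in shape theory, proved by an infinite swindle.
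\end{abstract}

\subjclass{57M07, 20F65, 54C56}
\maketitle

\section{Introduction}

A \textit{CAT(0) group} is a group $G$ which acts properly and cocompactly by isometries on a proper CAT(0) space $X$. The visual boundary $\partial X$, with the cone topology, is then called a \textit{boundary} of $G$ (see \cite{BH}). It is a finite dimensional compactum \cite{Sw} whose dimension depends only on $G$ \cite{GO}, and it is connected when $G$ is one-ended.

A hyperbolic group has only one boundary, and in the one-ended case it is locally connected \cite{BM,Swa}. Both statements fail for CAT(0) groups. The boundary of $F_2\times\ZZ$ is not locally connected. C. Croke and B. Kleiner \cite{CK} found a group with two non-homeomorphic one-dimensional boundaries, and J. Wilson \cite{Wi} showed that it has uncountably many. The knot group of a connected sum of two nontrivial torus knots also has uncountably many \cite{Mo1}.

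The \textit{shape} of the boundary is an invariant of the group \cite{Be,On}, and Bestvina asked whether its \textit{cell-like equivalence} class is one too. This is a real strengthening already in dimension one: S. Ferry \cite{Fe} showed that a circle with a ray spiralling onto it has the shape of a circle but is not cell-like equivalent to one. R. Ancel, C. Guilbault and J. Wilson \cite{AGW} proved that the known boundaries of the Croke--Kleiner group are cell-like equivalent to the Hawaiian earring $\HH$. C. Mooney \cite{Mo2} answered the question for direct products with infinite factors. Guilbault and Mooney answered it, even equivariantly, for $F_m\times\ZZ^d$ and for Croke--Kleiner admissible groups \cite{GM1,GM2}. Each of these results uses a particular decomposition of the space $X$.

In this article we treat a class of groups for which no such decomposition is available. A finitely generated group is \textit{wide} if it has linear divergence; an example is $\ZZ^2$. We call a subgroup of $G$ \textit{thick} if it belongs to the smallest family $\mathcal T$ of subgroups with these properties.
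\begin{itemize}
\item[(T1)] Every undistorted wide subgroup belongs to $\mathcal T$.
\item[(T2)] If $H,K\in\mathcal T$ and $H\cap K$ is infinite, then $\langle H,K\rangle\in\mathcal T$.
\item[(T3)] If $H\in\mathcal T$ and $H\cap gHg^{-1}$ is infinite, then $\langle H,g\rangle\in\mathcal T$.
\end{itemize}
This is a slight enlargement of the strong algebraic thickness of J. Behrstock, C. Dru\c{t}u and L. Mosher \cite{BDM,BD}. We say that $G$ is \textit{relatively thick} if it is thick, or is hyperbolic relative to a finite (possibly empty) collection of thick subgroups.

\begin{theorem}\label{thm:main}
Let $G$ be a one-ended, relatively thick CAT(0) group which contains a Morse element and has a one-dimensional boundary. Then any two boundaries of $G$ are cell-like images of a common compactum of dimension at most two. If $G$ is not hyperbolic, every boundary of $G$ is cell-like equivalent to the Hawaiian earring.
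\end{theorem}

Nothing is assumed about the spaces on which $G$ acts, and $G$ may have torsion. Together with Mooney's theorem on products, this gives the following.

\begin{cor}
Bestvina's question has a positive answer for every knot group, every CAT(0) group of the form $F_n\rtimes\ZZ$, and every one-ended CAT(0) Artin group of dimension two.
\end{cor}

On the way we show that, in every dimension, the local connectivity theorem for hyperbolic groups survives up to cell-like equivalence.

\begin{theorem}\label{thm:peano}
Every boundary of a one-ended, relatively thick CAT(0) group is cell-like equivalent, through finite dimensions, to a locally connected continuum.
\end{theorem}

Call a compactum \textit{traceable} if it is a continuous image of a finite dimensional cell-like compactum. We prove Theorem \ref{thm:peano} by showing that the boundary is traceable. The idea of connecting points while avoiding one given direction comes from Bestvina and G. Mess \cite{BM} and from the work of R. Geoghegan and E. Swenson on weak cut points \cite{GS}.

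Theorem \ref{thm:main} does not follow from Theorem \ref{thm:peano}, because the locally connected model has higher dimension, and there shape does not determine the cell-like class \cite{DV}. The gap is closed by a result in shape theory.

\begin{theorem}\label{thm:shape}
Let $Z$ be a traceable one-dimensional continuum. Suppose that some point $v\in Z$ has a neighborhood basis of traceable sets, and that a sequence of nowhere dense simple closed curves in $Z-v$ converges to $v$. Then $Z$ is cell-like equivalent to $\HH$ through finite dimensions.
\end{theorem}

R. Daverman and G. Venema \cite{DV} classified, up to cell-like equivalence, the one-dimensional continua which are locally connected, or planar and path connected. The boundaries considered here need not even be path connected. We reduce to their theorem by an Eilenberg--Mazur swindle.

\section{Equivalence of Compacta}

\subsection{Cell-Like Equivalence}
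Compacta are metrizable. A nonempty compactum is \textit{cell-like} if every map from it to an ANR is null-homotopic. A map between compacta is \textit{cell-like} if all its point preimages are. Two compacta are \textit{cell-like equivalent} if they are joined by a finite zigzag of cell-like maps. We write $A\fCE B$ if all the spaces in the zigzag are finite dimensional. A \textit{roof} over $A$ and $B$ is a single compactum with cell-like maps onto both. A \textit{Peano continuum} is a locally connected continuum, or equivalently a continuous image of $I=[0,1]$.

\begin{facts}\label{facts:CE}\hspace{0cm}
\begin{enumerate}
\item One-point unions of two cell-like compacta, and inverse limits of cell-like compacta, are cell-like.
\item A cell-like map between finite dimensional compacta is a shape equivalence \cite{Sh}: it induces a bijection on homotopy classes of maps into each ANR.
\item A one-dimensional Peano continuum is cell-like equivalent, through finite dimensions, to a finite bouquet of circles or to $\HH$ \cite{DV}.
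\end{enumerate}
\end{facts}

By (2), cell-like maps between finite dimensional compacta are closed under composition. They are also closed under pullback. So if $A\fCE B$, the iterated fiber product of the zigzag is a finite dimensional roof. For the standard results of dimension theory used below, see \cite{En}.

\subsection{Traceable Compacta}
Paths are traceable, and so is the union of two traceable sets which meet. Let $A$ be a finite dimensional compactum and let $f:T\to A$ be a map. We write $\Cyl(f)$ for its mapping cylinder, which contains $A$ and has $T$ as its free end, and we put $\Cone(f)=\Cyl(f)/T$. The retraction $\Cyl(f)\to A$ is cell-like, since its point preimages are cones. If $T$ is cell-like, then so is $\Cyl(f)\to\Cone(f)$.

\begin{lemma}\label{lem:moves}
Let $K\subset A$ be the image of $f:T\to A$, where $T$ is a cell-like subset of a finite dimensional cube $Q$.
\begin{enumerate}
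\item $A\fCE A\cup_fQ$, and $K\cup_fQ$ is a Peano continuum.
\item For $x,y\in K$ and any finite dimensional pointed compactum $B$, we have $A\vee_xB\fCE A\vee_yB$.
\end{enumerate}
In both zigzags every space contains $A$, and every map is the identity on $A$ and is one-to-one over $A-K$. The maps remain cell-like if one more compactum is attached along $A$ throughout.
\end{lemma}

\begin{proof}
For (1), use
\[
A\leftarrow\Cyl(f)\rightarrow\Cone(f)\leftarrow\Cyl(f)\cup_TQ\rightarrow A\cup_fQ,
\]
where the third map collapses $Q$. The space $K\cup_fQ$ is a continuous image of $Q$. For (2), attach $B$ to $\Cyl(f)$ at a point of $T$ over $x$. The result has cell-like maps onto $A\vee_xB$ and onto $\Cone(f)\vee B$, and the latter does not depend on $x$.
\end{proof}

In particular, a finite dimensional traceable compactum is cell-like equivalent to a Peano continuum.

\subsection{The One-Dimensional Category}
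The next lemma uses J. Krasinkiewicz's device of attaching a null sequence of arcs \cite{Kr}.

\begin{lemma}\label{lem:stable}
If $A$ is a traceable one-dimensional continuum, then $A\vee\HH\fCE\HH$.
\end{lemma}

\begin{proof}
Let $f:T\to A$ trace $A$, and let $c$ map the Cantor set in $I$ onto $T$. Collapsing the Cantor set in $I$ gives $\HH$. So there are cell-like maps
\[
A\cup_{fc}I\leftarrow\Cyl(f)\cup_cI\rightarrow\Cone(f)\vee\HH\leftarrow\Cyl(f)\vee\HH\rightarrow A\vee\HH .
\]
The first space is one-dimensional and is an image of $I$. Its first \v{C}ech cohomology has infinite rank, since that of the last space does. Apply Fact \ref{facts:CE}(3), and move the wedge point by Lemma \ref{lem:moves}(2).
\end{proof}

\begin{lemma}\label{lem:roof}
If two one-dimensional continua $A,B$ have a roof, then they have a roof of dimension at most two.
\end{lemma}

\begin{proof}
Let $E$ be a roof. Factor $E\to A\times B$ as a monotone surjection $m:E\to E'$ followed by a light map $E'\to A\times B$. Light maps of compacta do not lower dimension, so $\dim E'\le2$. A point preimage $F$ of $E'\to B$ has a light map to $A$, so $\dim F\le 1$. It therefore suffices to show that every map $u$ from $F$ to a finite graph is null-homotopic. The set $m^{-1}(F)$ is a point preimage of $E\to B$, so $um$ lifts to the universal cover of the graph. The lift is constant on the connected fibers of $m$, so it descends to a lift of $u$. The same argument applies to $E'\to A$.
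\end{proof}

\section{Proof of Theorem \ref{thm:shape}}

By Lemma \ref{lem:stable}, we need only split a Hawaiian earring off $Z$. We first show how to split off one circle at the cost of an earring.

Let $A$ be a one-dimensional continuum, $O\subset A$ an open set, and $C\subset O$ a nowhere dense simple closed curve. A \textit{cut} for $C$ in $O$ is a map $r:A\to\RR/\ZZ$ such that
\begin{itemize}
\item $r=0$ outside $O$;
\item $r|C$ has degree one and takes the value $\frac12$ exactly once;
\item $\Sigma=r^{-1}(\frac12)$ is infinite and zero-dimensional.
\end{itemize}

Cuts exist. Since $\dim A=1$, a homeomorphism $C\to\RR/\ZZ$ and the zero map on $A-O$ extend to a map $r$ on $A$. Put $Y=r^{-1}[\frac14,\frac34]$, and let $x\in C$ be the point with $r(x)=\frac12$. Add to $r^{-1}(\frac14)$ and $r^{-1}(\frac34)$ the adjacent halves of the arc $C\cap Y$. This gives two disjoint closed subsets of $Y-x$, which can be separated in $Y-x$ by a closed set of dimension at most zero. Let $\Sigma$ consist of this set, the point $x$, and a sequence in $r^{-1}(\frac14,\frac34)-C$ converging to $x$. Now redefine $r$ on $Y$, leaving it unchanged on $r^{-1}\{\frac14,\frac34\}$, so that it equals $\frac12$ on $\Sigma$, is smaller on one side, and is larger on the other.

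\begin{prop}\label{prop:exchange}
Let $r$ be a cut for $C$ in $O$. Suppose that $O\subset K$, where $K\subset A$ is traceable, and let $v\in K-O$. Let $A'=A/(\Sigma\cup C)$, and let $K'$ be the image of $K$. Then
\[
A\vee_v\HH\fCE A'\vee_vS^1
\]
by a zigzag with the following properties.
\begin{enumerate}
\item Every space contains $A-O$, and every map is the identity on $A-O$ and is one-to-one over $A-K$. In particular, the zigzag restricts to one between $K\vee\HH$ and $K'\vee S^1$.
\item The class in $\check H^1(K\vee\HH;\ZZ)$ which corresponds to the projection $K'\vee S^1\to S^1$ vanishes on $\HH$.
\end{enumerate}
\end{prop}

\begin{proof}
We compare both spaces with $A/\Sigma$, keeping track of the class of $r$.

Let $S^1\to\RR/\ZZ$ collapse an arc to the point $\frac12$ and be one-to-one elsewhere. Pull it back along the map $A/\Sigma\to\RR/\ZZ$ induced by $r$. This gives a cell-like map $B\to A/\Sigma$ whose only nondegenerate point preimage is an arc $e$. The interior of $e$ is open in $B$. The preimage of $C$ is the union of $e$ and another arc $b$ with the same ends. Collapsing $b$ gives a cell-like map $B\to A'\vee S^1$, in which $e$ becomes the circle. The projection to this circle corresponds to the class of $r$. Move the wedge point to $v$ by Lemma \ref{lem:moves}(2).

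Next, embed $\Sigma$ in $I$ so that it contains $0$ and $1$. Collapsing $I$ gives a cell-like map $A\cup_\Sigma I\to A/\Sigma$, and $r$ pulls back to the constant $\frac12$ on $I$. Let $f:T\to K$ trace $K$, and form $W=A\cup_fQ$ as in Lemma \ref{lem:moves}(1). That lemma gives
\[
A\cup_\Sigma I\fCE W\cup_\Sigma I\qquad\text{and}\qquad A\vee_v\HH\fCE W\vee_v\HH .
\]
Since $rf$ lifts to $\RR$, the map $r$ extends over $W$.

The space $K\cup_fQ$ is a Peano continuum, so the inclusion of $\Sigma$ extends to a path $g:I\to K\cup_fQ$. On each component of $I-\Sigma$, the map $rg$ is a loop based at $\frac12$. All but finitely many of these loops are small, and so have degree zero. By inserting finitely many detours around $C$, we arrange that all have degree zero. By one more detour, we arrange that $g$ passes through $v$. Now use
\[
W\cup_\Sigma I\leftarrow\Cyl(g)\cup_\Sigma I\rightarrow\Cone(g)\vee\HH\leftarrow\Cyl(g)\vee\HH\rightarrow W\vee_v\HH .
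\]
In the second space, a copy of $I$ is attached along $\Sigma$ to the free end of the cylinder. Collapsing the free end turns this copy into $I/\Sigma=\HH$. In the fourth space, $\HH$ is attached at a point of the free end over $v$. Each circle of $\HH$ comes from the two copies of a component of $I-\Sigma$, and $r$ has degree zero on their union. This proves (2). Property (1) holds for each map that we have used.
\end{proof}

We have no earring with which to start. The swindle pays for each exchange with circles obtained from exchanges closer to $v$.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Choose traceable neighborhoods $K_1\supset K_2\supset\cdots$ with intersection $\{v\}$, open sets $O_n$ with $\overline{O_n}\subset K_n-K_{n+1}$, and nowhere dense simple closed curves $C_n\subset O_n$. Choose a cut for $C_n$ in $O_n$, with zero-dimensional set $\Sigma_n$. For $n\ge0$, let $Z_n$ be obtained from $Z$ by collapsing each set $\Sigma_i\cup C_i$ with $i>n$ to a point. These sets converge to $v$, so $Z_n$ is a traceable continuum. It has dimension at most one by the countable sum theorem. Write $K_j^n$ for the image of $K_j$ in $Z_n$.

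Choose disjoint infinite sets of integers $S_i\subset\{j: j>i\}$, for $i\geq1$, which together omit infinitely many positive integers. Put
\[
J_n=\{j:j>n\}-\bigcup_{i>n}S_i .
\]
Then $J_0$ is infinite, $S_n\subset J_n$, and $J_{n-1}=(J_n-S_n)\cup\{n\}$. Let $\HH(J)$ be the earring with one circle $c_j$ for each $j\in J$. Define
\[
A_n=Z_n\vee_v\HH(J_n),\qquad L_n=K_{n+1}^n\vee_v\HH(J_n)\subset A_n .
\]
Note that $A_n-L_n=Z-K_{n+1}$.

Apply Proposition \ref{prop:exchange} to $Z_n$, $K_n^n$ and $O_n$. It exchanges $\HH(S_n)$ for the circle $c_n$ and turns $Z_n$ into $Z_{n-1}$. Attach $\HH(J_n-S_n)$ at $v$ throughout, and take the fiber product of the zigzag. We obtain a finite dimensional roof $E_n$ over $A_n$ and $A_{n-1}$ with two properties.
\begin{itemize}
\item[(a)] Both maps are one-to-one over $Z-K_n$, and they identify the two copies of this set.
\item[(b)] $E_n$ contains a copy of $K_{n+1}^n\vee\HH(J_n-S_n)$ on which both maps are the identity.
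\end{itemize}

Let $E$ be the infinite fiber product $E_1\times_{A_1}E_2\times_{A_2}\cdots$, with projections $p_n:E\to A_n$. It is the inverse limit of the finite fiber products, and those which project to $A_n$ do so by cell-like maps of finite dimensional compacta. Hence $p_n$ is cell-like, and it restricts to a shape equivalence from $\hat L_n=p_n^{-1}(L_n)$ to $L_n$. By (a), the sets $\hat L_n$ decrease, and $p_m=p_n$ outside $\hat L_n$ for $m\ge n$. Put $F=\bigcap\hat L_n$, and define $p:E\to Z$ to be $p_n$ outside $\hat L_n$ and $v$ on $F$. This is continuous, because $p(\hat L_n)\subset K_{n+1}$ and $p=p_n$ outside $\hat L_n$. The preimage of a point other than $v$ is a point preimage of some $p_n$, and so is cell-like.

\begin{claim}
$F$ is cell-like.
\end{claim}

A map from $F$ to an ANR extends to a map $\phi$ on some $\hat L_n$. For $m\ge n$, the restriction of $\phi$ to $\hat L_m$ corresponds to a homotopy class of maps $\phi_m$ on $L_m$. We must show that some $\phi_m$ is null-homotopic.

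Choose $s>n$ such that $\phi_n$ is null-homotopic on $K_s^n$. By (b), $\phi_m$ is null-homotopic on $K^m_{\max(s,m+1)}$ for all $m\ge n$. Call a circle of $L_m$ \textit{essential} if $\phi_m$ is not null-homotopic on it. For each $m$ only finitely many circles are essential. By (b) again, a circle common to $L_{m-1}$ and $L_m$ is essential in both or in neither.

Let $m\ge s$. Then $\phi_{m-1}$ is null-homotopic on $K_m^{m-1}$. So its restriction to $K_m^{m-1}\vee c_m$ factors, up to homotopy, through the projection to $c_m$. By Proposition \ref{prop:exchange}(2), $\phi_m$ is null-homotopic on $\HH(S_m)$. Thus no new essential circles appear after stage $s$. On the other hand, $c_j$ is absent from $L_m$ once $m\ge j$. So for large $m$ there are no essential circles, and $\phi_m$ is also null-homotopic on $K_{m+1}^m$. Since the target is an ANR, $\phi_m$ is null-homotopic on $L_m$. This proves the claim.

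So $E$ is a roof over $Z$ and $A_0=Z_0\vee\HH(J_0)$. Lemma \ref{lem:roof} gives $Z\fCE A_0$, and Lemma \ref{lem:stable} gives $A_0\fCE\HH$.
\end{proof}

\section{Blocks in the Boundary}

From now on, $G$ is a one-ended group acting properly and cocompactly on a proper CAT(0) space $X$, with basepoint $o$. Put $Z=\partial X$ and $\overline X=X\cup Z$. In this section and the next, the cell-like compacta used to trace subsets of $Z$ are required to have dimension at most $d=\dim Z$. Note that $d\ge1$.

\subsection{The Tits Metric}
Let $d_T$ be the Tits length metric on $Z$, and let $B(\xi,\rho)$ be its closed balls. A \textit{Tits component} is a class of points at finite distance from one another. Topological terms always refer to the cone topology. An element $g$ of infinite order translates an axis from a point $g^-$ to a point $g^+$, and $d_T(g^-,g^+)\ge\pi$. It has \textit{rank one} if the axis bounds no flat half-plane. Morse elements have rank one.

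\begin{facts}\label{facts:Tits}\hspace{0cm}
\begin{enumerate}
\item The metric $d_T$ is lower semicontinuous, and points at finite distance are joined by a Tits geodesic. Paths which are $1$-Lipschitz for $d_T$ form an equicontinuous family. If $x_n\to\xi$ and $y_n\to\eta$, and the comparison angles $\overline\angle_o(x_n,y_n)$ are at most $\rho<\pi$, then $d_T(\xi,\eta)\le\rho$ \cite[II.9]{BH}, \cite{Ba}.
\item Suppose $g_no\to\xi$ and $g_n^{-1}o\to\zeta$. Let $A\subset Z$ be compact, with $d_T(A,\zeta)\ge\delta$ for some $\delta\in(0,\pi]$. Then the sets $g_nA$ accumulate only in $B(\xi,\pi-\delta)$. This is the $\pi$-convergence theorem of P. Papasoglu and Swenson \cite{PS}.
\item If $g$ has rank one, then $\{g^+\}$ and $\{g^-\}$ are Tits components. If $G$ has an element of rank one, the endpoints of such elements are dense in $Z$ \cite{Ba,BB}.
\item Every infinite subgroup of $G$ contains an element of infinite order \cite[Th 1.1]{HIJKW}.
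\end{enumerate}
\end{facts}

By (1), disjoint compact subsets of $Z$ are at positive Tits distance.

Suppose $g$ has infinite order and does not have rank one. The lines parallel to its axis form a product $\RR\times Y$ with $Y$ unbounded. The boundary $S(g)$ of this product is the suspension of $\partial Y$, a union of \textit{longitudes} from $g^-$ to $g^+$. \textit{There are at least two longitudes.} Otherwise $g$ fixes a ray in $Y$, so $\Min(g)=\RR\times Y'$ with $Y'\subset Y$ unbounded. The centralizer of $g$ acts cocompactly on $\Min(g)$ \cite{Ru}, so $Y'$ contains a line, and $\partial Y$ has two points after all.

\begin{lemma}\label{lem:ball}
If $\rho<\pi$, then $B(a,\rho)$ is cell-like.
\end{lemma}

\begin{proof}
The ball is compact, and a map from it to an ANR extends to a neighborhood in $\overline X$. So it is enough to contract the ball in any given neighborhood. Let $c_\xi$ be the ray from $o$ to $\xi$. Slide each $\xi$ in the ball to $c_\xi(R)$, and then along a geodesic to $c_a(R)$. A point $y$ of this geodesic satisfies $d(o,y)\ge R(1-\sin\frac\rho2)$. By Alexandrov's lemma it also satisfies $\overline\angle_o(y,c_a(R))\le\rho$. By Fact \ref{facts:Tits}(1), these points accumulate only in $B(a,\rho)$ as $R\to\infty$.
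\end{proof}

\begin{lemma}\label{lem:tree}
Let $\mathbb T$ be a locally finite tree. Assign a traceable set $A_w\subset Z$ to each vertex $w$, so that the sets at adjacent vertices meet. Assign a closed Tits ball $A_e$ of radius less than $\pi$ to each end $e$. Suppose that whenever vertices or ends $w_n$ converge to an end $e$, the sets $A_{w_n}$ accumulate only in $A_e$. Then the union of all these sets is traceable.
\end{lemma}

\begin{proof}
Take disjoint cell-like compacta $T_w$ tracing the sets $A_w$. For each edge $ww'$, join $T_w$ to $T_{w'}$ by an arc whose ends have the same image in $Z$, and map the arc to that image. This gives a map $f:Y\to Z$. Add the ends of $\mathbb T$ to $Y$. The result $\overline Y$ is the inverse limit of the parts of $Y$ over finite subtrees, so it is cell-like and of dimension at most $d$. Let
\[
T=\operatorname{graph}(f)\cup\{(e,\eta):e\text{ an end},\ \eta\in A_e\}\subset\overline Y\times Z .
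\]
This set is closed by hypothesis, and it has dimension at most $d$ by the countable sum theorem. The projection $T\to\overline Y$ is cell-like by Lemma \ref{lem:ball}, so $T$ is cell-like. Its image in $Z$ is the required union.
\end{proof}

Taking $\mathbb T$ to be a ray and using $\pi$-convergence, we obtain the following.

\begin{lemma}\label{lem:chain}
Let $g$ have infinite order. Let $A$ be a traceable set which meets $gA$ and satisfies $d_T(A,g^-)\ge\delta$, where $\delta\in(0,\pi]$. Then the sets
\[
B(g^+,\pi-\delta)\cup\bigcup_{i\ge n}g^iA\qquad(n\ge0)
\]
are traceable, and their intersection is $B(g^+,\pi-\delta)$.
\end{lemma}

\subsection{Thick Subgroups}
Fix a subgroup $P\le G$ and a closed $P$-invariant set $\Lambda\subset Z$ which contains the limit set of $P$ and is a union of Tits components. The first case to keep in mind is $P=G$ and $\Lambda=Z$. For $c\in\Lambda$, write $x\sim_cy$ if some traceable subset of $\Lambda-c$ contains $x$ and $y$. This is an equivalence relation on $\Lambda-c$. If $x\not\sim_cy$, then every Tits geodesic from $x$ to $y$ passes through $c$.

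\begin{defn}
A set $\BB\subset\Lambda$ with at least three points is \textup{inseparable} if $x\sim_cy$ for all $c\in\Lambda$ and all $x,y\in\BB-c$. A \textup{block} of $\Lambda$ is a maximal inseparable set.
\end{defn}

If two inseparable sets have two points in common, their union is inseparable. So each inseparable set lies in a unique block, and distinct blocks share at most one point. Simple closed curves are inseparable, and hence so is each suspension $S(g)$ contained in $\Lambda$.

\begin{prop}\label{prop:block}
If an element $g\in P$ of infinite order preserves a block $\BB$, then $g^+$ and $g^-$ belong to $\BB$.
\end{prop}

\begin{proof}
By symmetry and maximality, it suffices to show that for each $c\in\Lambda-g^+$ some point of $\BB-c$ is $\sim_c$-equivalent to $g^+$.

Suppose first that $d_T(c,g^+)\ge\pi$. Pick $x\in\BB-g^-$ and a traceable set $A\subset\Lambda-g^-$ containing $x$ and $gx$. Lemma \ref{lem:chain} applies for some $\delta>0$. Since $c\notin B(g^+,\pi-\delta)$, one of the sets in that lemma misses $c$. Hence $g^nx\sim_cg^+$ for some $n$.

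Now suppose that $\theta=d_T(c,g^+)$ lies in $(0,\pi)$. Pick $x\in\BB$ such that $x$ and $gx$ differ from $c$, and a traceable set $A\subset\Lambda-c$ containing both. Assume that $x\not\sim_cg^+$. Then every Tits geodesic from $A$ to $g^+$ passes through $c$. Since $d_T(A,c)>0$, we get $d_T(A,g^+)\ge\delta$ for some $\delta\in(\theta,\pi]$. Apply Lemma \ref{lem:chain} to $g^{-1}$. The set
\[
B(g^-,\pi-\delta)\cup\bigcup_{i\ge0}g^{-i}A
\]
is traceable. All its points are at distance at least $\delta$ from $g^+$, so it misses $c$. Thus $x\sim_cg^-$. But $g$ does not have rank one, because $c$ is at finite distance from $g^+$. So there are two longitudes from $g^-$ to $g^+$, and one of them misses $c$. This gives $x\sim_cg^+$, a contradiction.
\end{proof}

\begin{prop}\label{prop:thick}
Every thick subgroup of $P$ preserves a block of $\Lambda$.
\end{prop}

\begin{proof}
Suppose two subgroups of $P$ have infinite intersection and each preserves a block. The intersection contains an element $g$ of infinite order, and both blocks contain $g^+$ and $g^-$. So the blocks are equal. It follows that the subgroups of $P$ which preserve a block are closed under (T2) and (T3). It remains to consider an undistorted wide subgroup $H\le P$.

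Choose $h_n\in H$ with $h_no\to\eta\in\Lambda$, and let $r_n=d(o,h_no)$. By linear divergence there is a constant $L$ with the following property. For each $h\in H$ and all large $n$, the points $h_no$ and $hh_no$ are joined by a path of length at most $Lr_n$ which avoids the ball of radius $r_n/L$ about $o$. Divide this path into at most $L^2+1$ pieces of length at most $r_n/L$. The ends of each piece make a comparison angle at most $\pi/3$ at $o$. Passing to a limit, we find that $d_T(\eta,h\eta)$ is bounded independently of $h$.

The function $R(z)=\sup_{h}d_T(z,h\eta)$ is lower semicontinuous and finite at $\eta$. So it attains a finite minimum $R_0$ on a nonempty $H$-invariant set $C\subset\Lambda$. Suppose $z,z'\in C-c$ and $z\not\sim_cz'$. For each $h$, a Tits geodesic from $h\eta$ to one of $z,z'$ passes through $c$. Hence
\[
R(c)\le R_0-\min\{d_T(c,z),d_T(c,z')\}<R_0,
\]
which is impossible. So if $C$ has at least three points, it is inseparable and $H$ preserves the block containing it.

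Otherwise, a subgroup $H_0$ of index at most two fixes a point of $Z$. The generators of $H_0$ have bounded displacement along a ray to this point. Choose distinct $\gamma_n\in G$ with $\gamma_no$ at bounded distance from the ray. After passing to a subsequence, conjugation by $\gamma_n^{-1}$ has the same effect on these generators for all $n$. The elements $\gamma_n\gamma_1^{-1}$ then centralize $H_0$. So the centralizer is infinite and contains an element $g$ of infinite order. The group $H_0$ acts properly on $\Min(g)$ and is not virtually cyclic, so $g$ does not have rank one. The suspension $S(g)$ is $H_0$-invariant. It lies in one Tits component and contains the limit set of $H_0$, so it lies in $\Lambda$. Therefore $H_0$ preserves a block, and by the first paragraph so does $H$.
\end{proof}

\subsection{Relatively Hyperbolic Groups}
Suppose $G$ is hyperbolic relative to a finite collection of proper thick subgroups, and let $M$ be the Bowditch boundary. Each point of $M$ is conical or is one of countably many parabolic points $p_1,p_2,\dots$. The stabilizer $P_i$ of $p_i$ acts properly and cocompactly on $M-p_i$. We need two results, due to H. C. Tran and to A. Dasgupta and G. C. Hruska. (For the empty collection, the second is the theorem of \cite{BM,Swa}.)

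\begin{Thm}\cite{Tr}
There is an equivariant continuous surjection $q:Z\to M$ which is one-to-one over the conical points, and for which $F_i=q^{-1}(p_i)$ is the limit set of $P_i$.
\end{Thm}

\begin{Thm}\cite[Th 1.1]{DH}
If $M$ is connected, then it is locally connected and all its cut points are parabolic.
\end{Thm}

Here $M$ is connected because $Z$ is. The sets $F_i$ form a null sequence. Indeed, every geodesic from $o$ to a peripheral coset passes uniformly close to a nearest point of that coset \cite{DS}, and only finitely many cosets meet any ball.

Each $F_i$ is also a union of Tits components. If not, $q$ is nonconstant on some Tits geodesic $\sigma$. Then $q\sigma$ passes through a conical point, at a unique time $t_0$. There are elements $g_n$ under which this point converges to some $b$, while all other points of $M$ converge to some $b'\ne b$. A subsequence of the equicontinuous family $g_n\sigma$ converges to a path. Its image under $q$ equals $b$ at $t_0$ and $b'$ at all other times, which is absurd.

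So Propositions \ref{prop:block} and \ref{prop:thick} apply with $P=P_i$ and $\Lambda=F_i$. They give a block $\BB_i$ of $F_i$ which contains $g^\pm$ for every $g\in P_i$ of infinite order.

The components of $M-p_i$ are open and fall into finitely many $P_i$-orbits. Each component $U$ is noncompact, and its stabilizer in $P_i$ acts cocompactly on it. So this stabilizer contains an element $g_U$ of infinite order. If $D\subset M-p_i$ is compact, then $q^{-1}(D)$ is at infinite Tits distance from $F_i$, and $\pi$-convergence gives
\begin{equation}\label{eq:NS}
g_U^{\,n}\,q^{-1}(D)\longrightarrow g_U^{\pm}\qquad\text{as }n\to\pm\infty .
\end{equation}

For groups with isolated flats, M. Ben-Zvi \cite{BZ} has shown that $Z$ is path connected. The next lemma is a substitute which holds in our generality.

\begin{lemma}\label{lem:lift}
Let $O\subset M$ be open and connected, and let $x,y\in Z$ lie over conical points of $O$. Then some traceable subset of $q^{-1}(O)$ contains $x$ and $y$.
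\end{lemma}

\begin{proof}
We begin with a local statement.

\begin{claim}
Each neighborhood $V$ of $p_i$ contains a neighborhood $V'$ with the following property. Every $u\in V'-p_i$ is the start of a path $\beta:[0,1)\to V-p_i$ such that the sets $q^{-1}(\beta[t,1))$ converge to a point of $\BB_i$ as $t\to1$.
\end{claim}

There are finitely many orbits of components of $M-p_i$, so it is enough to treat the orbit of one component $U$. Put $g=g_U$. Choose a Peano continuum $D\subset U$ which meets $gD$ and whose translates under the stabilizer of $U$ cover $U$. The set $\Phi=\{h\in P_i:hD\not\subset V\}$ is finite. Suppose $hg^j$ and $hg^{-k}$ both lie in $\Phi$, with $j,k\ge0$. Then $g^{j+k}\in\Phi^{-1}\Phi$, which bounds $j+k$. So this happens for only finitely many $h$, and we let $V'$ miss the corresponding sets $hD$. If $u\in V'\cap hD$, then one of the two chains $\bigcup_{n\ge0}hg^{\pm n}D$ lies in $V$. Let $\beta$ run along that chain. By \eqref{eq:NS} the limit is $hg^+$ or $hg^-$, which lies in $\BB_i$. This proves the claim.

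Let $M_n$ be obtained from $Z$ by collapsing each $F_i$ with $i>n$ to a point. Since the $F_i$ form a null sequence, the $M_n$ are compacta, with $M_0=M$ and inverse limit $Z$. Metrize them so that the projections are $1$-Lipschitz. Let $f_0:T_0=I\to O$ be a path from $q(x)$ to $q(y)$, and let $\epsilon$ be less than its distance from $M-O$.

We construct maps $f_n:T_n\to M_n$, where $T_n$ is a finite chain of arcs and cell-like pieces, and $f_n$ takes the pieces into $F_1\cup\dots\cup F_n$. Given $f_n$, choose a neighborhood $V$ of $p_{n+1}$ which misses $p_1,\dots,p_n,q(x),q(y)$ and has diameter less than $2^{-n-1}\epsilon$ in $M_n$. Take $V'$ as in the claim. The compact set $f_n^{-1}(p_{n+1})$ lies in the interiors of the arcs of $T_n$. Cover it by finitely many disjoint subarcs which map into $V'$ and whose ends do not map to $p_{n+1}$. For each subarc, the claim gives paths from the images of its two ends which converge, in $M_{n+1}$, to points of $\BB_{n+1}$. These two points lie in a traceable subset of $F_{n+1}$. Replace the subarc by an arc, a cell-like piece and another arc, mapped by the first path, the tracing map and the reverse of the second path. Elsewhere $f_n$ lifts uniquely to $M_{n+1}$. This defines $f_{n+1}:T_{n+1}\to M_{n+1}$.

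Let $b_n:T_{n+1}\to T_n$ collapse the new pieces. The projection of $f_{n+1}$ to $M_n$ is within $2^{-n-1}\epsilon$ of $f_nb_n$. The inverse limit $T$ of the $T_n$ is cell-like and has dimension at most $d$. For each $k$, the maps $T\to T_n\to M_n\to M_k$ converge uniformly as $n\to\infty$. The limits define a map $T\to Z$ whose image contains $x$ and $y$ and lies over $O$.
\end{proof}

\begin{prop}\label{prop:relthick}
If $G$ is relatively thick, then it preserves a block of $Z$.
\end{prop}

\begin{proof}
If $G$ is thick, this is Proposition \ref{prop:thick}. Otherwise we show that the $G$-invariant set of points of $Z$ over conical points is inseparable. Let $x,y$ be two of them, and let $c\ne x,y$. If $q(c)$ is conical, then $M-q(c)$ is connected and Lemma \ref{lem:lift} applies.

Suppose that $c\in F_i$. Let $U$ be the component of $M-p_i$ containing $q(x)$, and put $g=g_U$. By Lemma \ref{lem:lift}, there is a traceable set $A\subset q^{-1}(U)$ containing $x$ and $gx$. By Lemma \ref{lem:chain} with $\delta=\pi$, both of the sets
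\[
\{g^+\}\cup\bigcup_{n\ge0}g^nA\qquad\text{and}\qquad\{g^-\}\cup\bigcup_{n\ge0}g^{-n}A
\]
are traceable. They meet $F_i$ only in $g^+$ and $g^-$ respectively, so one of them misses $c$. Thus $x$ is joined to a point of $\BB_i-c$ by a traceable set missing $c$. The same is true of $y$, and $\BB_i$ is inseparable.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:peano}}

\begin{prop}\label{prop:trace}
If $G$ preserves a block of $Z$, then $Z$ is traceable. Moreover, each point which is a Tits component by itself has a neighborhood basis of traceable sets.
\end{prop}

\begin{proof}
Choose $R$ so that the orbit $Go$ is $R$-dense, and let $S=\{s\in G:d(o,so)\le2R+1\}$. Fix three points $x_1,x_2,x_3$ of the block, and let $\mathcal X=S\{x_1,x_2,x_3\}$. For each $c\in Z$, choose a traceable set $N_c\subset Z-c$ containing the finite set $\mathcal X-c$. Then choose an open neighborhood $U_c$ of $c$ in $\overline X$ whose closure misses $N_c$. Finitely many of the $U_c$ cover $Z$, and we keep only these. There is $\delta\in(0,\pi)$ such that $d_T(\overline{U_c}\cap Z,N_c)\ge\delta$ for each of them.

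For all but finitely many $\gamma\in G$, the point $\gamma^{-1}o$ lies in some $U_c$. Choose such a $c$, and put $N(\gamma)=\gamma N_c$. For the remaining $\gamma$, use any $c$. If $\gamma^{-1}\gamma'\in S$, then $N(\gamma)$ and $N(\gamma')$ each contain at least two of the three points $\gamma'x_j$, so they meet.

Let $\mathbb T$ be the tree whose vertices are the finite sequences $w=(\gamma_0,\dots,\gamma_n)$, with $\gamma_0=1$, for which some geodesic ray $\sigma$ from $o$ satisfies $d(\gamma_io,\sigma(i))\le R$ for all $i\le n$. Each sequence is adjacent to its extensions by one term, and $\mathbb T$ is locally finite. Each end $e$ of $\mathbb T$ follows a geodesic ray to a point $\xi(e)$, and $\xi$ is a continuous map from the space of ends onto $Z$. Put
\[
A_w=N(\gamma_n),\qquad A_e=B(\xi(e),\pi-\delta).
\]

We check the last hypothesis of Lemma \ref{lem:tree}. For a sequence of ends, it follows from lower semicontinuity. Let vertices $w_k$, with last terms $g_k$, converge to an end $e$. Then $g_ko\to\xi(e)$. After passing to a subsequence, $A_{w_k}=g_kN_c$ for a fixed $c$, and $g_k^{-1}o$ converges to a point of $\overline{U_c}\cap Z$. By $\pi$-convergence, the sets $A_{w_k}$ accumulate only in $A_e$. So Lemma \ref{lem:tree} applies. The union of the assigned sets is $Z$, since $\xi$ is onto.

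The lemma also applies to the subtree of extensions of any vertex $w$, and gives a traceable set $Z_w$. Suppose $\{v\}$ is a Tits component. Let $K_n$ be the union of the $Z_w$ over the finitely many sequences $w$ of length $n$ which begin an end in $\xi^{-1}(v)$. Each of these sets contains $v$, so $K_n$ is traceable. The ends which begin with none of these $w$ form a compact set whose image under $\xi$ misses $v$. So $K_n$ is a neighborhood of $v$. By the preceding paragraph, the sets $K_n$ accumulate only in $B(v,\pi-\delta)=\{v\}$.
\end{proof}

Theorem \ref{thm:peano} now follows from Propositions \ref{prop:relthick} and \ref{prop:trace} and Lemma \ref{lem:moves}(1).

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is hyperbolic, its boundaries are homeomorphic. Otherwise, let $Z=\partial X$ be any boundary of $G$. It is one-dimensional, and $X$ contains a flat plane \cite[III.H.1.5]{BH}. The boundary $C$ of this plane is a simple closed curve in a single Tits component. A Morse element $g$ has rank one. By Fact \ref{facts:Tits}(3), the curve $C$ is nowhere dense and is at infinite distance from $g^\pm$. By $\pi$-convergence, the curves $g^nC$ converge to $v=g^+$. Propositions \ref{prop:relthick} and \ref{prop:trace} supply the other hypotheses of Theorem \ref{thm:shape}, so $Z\fCE\HH$. Any two boundaries of $G$ therefore have a roof, and by Lemma \ref{lem:roof} they have one of dimension at most two.
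\end{proof}

\begin{proof}[Proof of the Corollary]
Apart from $\ZZ$, these groups are one-ended and have cohomological dimension two, so their boundaries are one-dimensional \cite{Be,GO}. Knot groups are CAT(0) by \cite{Le}. We check that each of the groups is relatively thick.

A knot group is thick or is hyperbolic relative to the groups of its maximal graph submanifolds and remaining tori \cite{Da,BDM}. The group of a Seifert piece has a normal infinite cyclic subgroup contained in a $\ZZ^2$, so it is thick by (T3). Graph manifold groups are then thick by (T2) and (T3).

A free-by-cyclic group has polynomially growing monodromy or is hyperbolic relative to mapping tori of polynomially growing automorphisms. Up to finite index, these are built from groups $F_k\times\ZZ$ by repeated splittings over infinite cyclic subgroups (see \cite{Ha} and its references). So they are thick.

In a one-ended Artin group, the graph of pairs of generators $a,b$ with finite label is connected. The subgroup $\langle a,b\rangle$ contains a $\ZZ^2$ and has infinite center, so it is thick. Adjacent pairs share a generator, and (T2) applies.

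Finally, each of these groups is either virtually a product of two infinite groups or acylindrically hyperbolic \cite{MO,GH,Va}. In the first case, apply \cite{Mo2} to a subgroup of finite index. In the second, the group contains a Morse element \cite{Si}, and Theorem \ref{thm:main} applies.
\end{proof}

We close with a word on what remains. We have not answered Bestvina's question for every group with one-dimensional boundary, and our equivalences are not equivariant. The Morse element was needed only to find the point $v$, and relative thickness only to find an invariant block. By Proposition \ref{prop:block} and Fact \ref{facts:Tits}(4), the stabilizer of a block is almost malnormal. So in any one-ended group for which the conclusion of Theorem \ref{thm:peano} fails, every thick subgroup, and in particular every $\ZZ^2$, lies in a proper almost malnormal subgroup.

\end{document}
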